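\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{interpolation}}
\newtheorem*{introB}{Theorem \ref{local}}
\newtheorem*{introC}{Theorem \ref{global}}

\title{Limits of overconvergent eigenforms of fixed weight}
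\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $p$-adic limit points of the finite slope overconvergent eigenforms of one fixed weight. For $p=2$, level $1$ and weight $0$ we determine all of them: away from $2$, the $n$th eigenform is a locally analytic function of $n\in\Z_2$, and the $n$th and $m$th eigenforms are congruent exactly modulo $2^7(n^2-m^2)$. In particular the $2^j$th eigenform tends to an Eisenstein series of infinite slope. For every $p$, we show that points with a crystalline period are never isolated in a one-parameter family of two-dimensional representations of $G_{\Q_p}$ with integer Sen weights and crystalline determinant. Under the usual residual hypotheses, it follows that every finite slope eigenform of integer weight is, away from $p$ and the level, a limit of others of the same weight.
\end{abstract}

\maketitle

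\section{Introduction}

\subsection{Motivation}
Fix a prime $p$, a tame level $N$ and a weight $k$. The operator $U=U_p$ is compact on overconvergent modular forms, so the eigenforms of finite slope can be listed as $\phi_1,\phi_2,\dots$ in order of increasing slope. Gouv\^ea and Mazur (\cite{GM95}) began the study of this list as a spectrum, and Calegari (\cite{Ca13}) developed an analogy with the spectrum of the hyperbolic Laplacian. See also Vonk's survey \cite{Vo21}.

The analogy leads one to ask how $\phi_n$ behaves as $n\to\infty$. Much work has been done on the valuation of $a_p(\phi_n)$. This paper concerns the other Hecke eigenvalues. Since $a_p(\phi_n)\to0$, any limit of the $\phi_n$ has infinite slope, so congruences between them are not explained by moving a short distance along the eigencurve.

\subsection{Limits of eigenforms}
We normalise $v_p(p)=1$ and $|p|=p^{-1}$. For $F=\sum a_m(F)q^m$ we put $v_p(F)=\inf_m v_p(a_m(F))$ and $F^{[p]}=\sum_{p\nmid m}a_m(F)q^m$. Eigenforms have $a_1=1$, and weight $k\in\Z$ means the weight character $z\mapsto z^k$.

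Coleman and Stein (\cite{CS04}) showed that certain eigenforms of infinite slope, such as $f^{[p]}$ for a classical $f$ of finite slope, are limits of classical eigenforms of finite slope. Conti (\cite{Con24}) has studied such approximations further. The weights of the classical approximating forms necessarily tend to infinity.

In a fixed weight, the best understood case is $p=2$, $N=1$, $k=0$.

\begin{theorem}[Buzzard--Calegari (\cite{BuC05})]\label{bc}
The non-zero eigenvalues of $U$ on $2$-adic overconvergent cusp forms of level $1$ and weight $0$ are simple. The corresponding eigenforms $\phi_1,\phi_2,\ldots$ lie in $\Z_2[[q]]$, and $\phi_n$ has slope $1+2v_2((3n)!/n!)$.
\end{theorem}

Loeffler (\cite{Lo07}) showed that suitable multiples of these forms are an orthonormal basis of the $\frac12$-overconvergent cusp forms. Let
\[ \mathbf{E}=\sum_{m\text{ odd}}\sigma_{-1}(m)q^m \]
be the $2$-adic Eisenstein series of weight $0$ and infinite slope.

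\begin{question}\label{question}\leavevmode
\begin{enumerate}[(i)]
\item In the situation of Theorem \ref{bc}, does $\phi_{2^j}$ tend to $\mathbf{E}$? Which subsequences of $(\phi_n)$ converge, and how is the sequence distributed?
\item For general $p$, $N$ and $k$, can an eigenform of finite slope be approximated away from $Np$ by other eigenforms of finite slope of the same weight?
\end{enumerate}
\end{question}

Part (i) belongs to the circle of problems discussed in \cite{Ca13} and \cite{Vo21}. The prediction $\phi_{2^j}\to\mathbf{E}$ is not ours. We recall it as a numerical observation from those sources, and we know of no earlier proof. Part (ii) is the general form of the same problem.

\subsection{Results and strategy}
Our first theorem answers Question \ref{question}(i) completely.

\begin{introA}
There are series $\Phi_s\in\Z_2[[q]]$, for $s\in\Z_2$, whose coefficients are even functions of $s$, analytic on $2\Z_2$ and on $1+2\Z_2$, such that $\Phi_0=\mathbf{E}$, $\Phi_n=\phi_n^{[2]}$ for all $n\geq1$, and
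\[ v_2(\Phi_s-\Phi_{s'})=7+v_2(s^2-s'^2)\qquad\text{for all }s,s'\in\Z_2. \]
\end{introA}

In particular $v_2(\phi_{2^j}-\mathbf{E})=2j+7$ for $j\geq2$, and the limit points of the $\phi_n$ are parametrised by $\Z_2/\{\pm1\}$ (Corollary \ref{limits}).

No explicit description of $U$ is available in general, and we treat Question \ref{question}(ii) through Galois representations. Let $\chi$ be the cyclotomic character, of Sen weight $1$, and let $K$ be a finite extension of $\Q_p$.

\begin{introB}
Let $p$ be any prime and let $V$ be a continuous representation of $G_{\Q_p}$, free of rank $2$ over $K\langle\lambda\rangle$. Suppose that $\det V$ is a power of $\chi$ times an unramified character, and that all fibres $V_\lambda$ have integer Sen weights. If $\Dcris(V_0)\neq0$, then there are non-zero $\lambda_i\in\overline{\Q}_p$ tending to $0$ with $\Dcris(V_{\lambda_i})\neq0$.
\end{introB}

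To pass from representations to eigenforms we use a theorem of Emerton, which requires the following hypothesis on the residual representation $\bar\rho$.
\begin{itemize}
\item[(H)] $p$ is odd, $\bar\rho|_{G_{\Q(\zeta_p)}}$ is absolutely irreducible, and over $\overline{\mathbb{F}}_p$ the semisimplification of $\bar\rho|_{G_{\Q_p}}$ is either irreducible or a sum of two characters whose ratio is not $1$ or $\bar\chi^{\pm1}$.
\end{itemize}

\begin{introC}
Let $f$ be an overconvergent eigenform of finite slope, tame level $N$ and weight $k\in\Z$, such that $\bar\rho_f$ satisfies {\rm(H)}. Then there are overconvergent eigenforms $f_i$ of finite slope, weight $k$ and tame level dividing $N$, with pairwise distinct Galois representations, such that
\[ \sup_{\ell\nmid Np}|a_\ell(f_i)-a_\ell(f)|\longrightarrow0. \]
\end{introC}

For general $p$ we obtain only this qualitative statement. We do not locate the $f_i$ in the list of eigenforms ordered by slope.

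In Section \ref{s:criterion} we show, by local duality, that a representation as in Theorem \ref{local} has a crystalline period as soon as its $(\varphi,\Gamma)$-module has an invariant section on a single circle. This is a condition on a $p$-adic differential equation. In the language of Christol and Mebkhout (\cite{CM97}), it asks that an exponent be an integer. Heuristically, it should then hold at many nearby parameters because $\Z$ is not discrete in $\Z_p$. Section \ref{s:ode} proves this by an iteration modelled on the reducibility arguments of Eliasson (\cite{El92}) and Hou--You (\cite{HY12}) for real quasi-periodic equations. Theorems \ref{local} and \ref{global} follow in Section \ref{s:general}.

The proof of Theorem \ref{interpolation} is independent of these sections. In Section \ref{s:U} we triangularise $U$ by a matrix whose entries are asymptotically analytic in the index. In Section \ref{s:interpolation} we use it to diagonalise $T_3$ and $T_5$, and a theorem of Rustom (\cite{Ru17}) reduces the remaining Hecke operators to these two. The congruences needed for $T_3$ and $T_5$ come down to a finite computation, which is done in Section \ref{s:computation}.

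\section{$(\varphi,\Gamma)$-modules and crystalline periods}\label{s:criterion}

We enlarge the coefficient field $K$ whenever convenient. For an interval $I\subset(0,\infty)$, let $\cR^I$ be the ring of analytic functions over $K$ on $\{v_p(Z)\in I\}$. Let $\cR=\bigcup_r\cR^{(0,r]}$ be the Robba ring, with its usual actions of $\varphi$ and $\Gamma=\Z_p^\times$, and put $t=\log(1+Z)$. A $(\varphi,\Gamma)$-module $D$ over $\cR$ comes from a vector bundle on $\{0<v_p(Z)\leq r_0\}$, for some $r_0<1/(p-1)$. We write $D^I$ for its sections over $I\subset(0,r_0]$. The map $\varphi:D^I\to D^{I/p}$ is injective.

We will use the following facts.
\begin{enumerate}[(a)]
\item For compact $I$, the action of $\Gamma$ on $D^I$ is locally analytic, and its derivative $\nabla$ is a differential operator above $t(1+Z)\,d/dZ$. For a representation $V$ of $G_{\Q_p}$ we have $\Dcris(V)=\Drig(V)[1/t]^\Gamma$ (\cite{Be02}).
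\item The functor $\Drig$ and the operator $\nabla$ exist for representations over affinoid algebras, and they commute with specialisation (\cite{BeC08}, \cite{KL10}; see \cite{KPX14}, \S2.2).
\item Let $H^*$ be the cohomology of the Herr complex and let $D'=D^\vee(1)$. Then $\sum(-1)^i\dim H^i(D)=-\operatorname{rank}D$, and the cup product pairs $H^i(D)$ and $H^{2-i}(D')$ perfectly (\cite{Li08}; see \cite{KPX14}, \S2.3).
\end{enumerate}
The Herr complex is the Koszul complex of $\varphi-1$ and $\gamma-1$ on the $\Gamma_{\mathrm{tors}}$-invariants, where $\gamma$ generates $\Gamma/\Gamma_{\mathrm{tors}}$ topologically. It is therefore defined, with its cup products and long exact sequences, for all $K$-vector spaces with commuting actions of $\varphi$ and $\Gamma$.

We call a rational number $r\in(0,r_0)$ \emph{regular} if $(p-1)r\notin p^{\Z}$. Then $t$ has no zero on any of the circles $v_p(Z)=r/p^i$.

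\begin{proposition}\label{criterion}
Let $V$ be a two-dimensional representation of $G_{\Q_p}$ over $K$ with crystalline determinant and integer Sen weights, and let $D=\Drig(V)$. If $(D^{[r,r]})^\Gamma\neq0$ for one regular $r$, then $\Dcris(V)\neq0$.
\end{proposition}

\begin{proof}
Suppose that $D[1/t]^\Gamma=0$. Replacing $D$ by some $t^jD$ changes neither this assumption nor $D^{[r,r]}$, so we may assume that $t^{-1}D$ has Sen weight $0$. By the hypothesis on the determinant, $D'$ is isomorphic to some $t^{j'}D$ with $\varphi$ multiplied by a scalar. Hence $H^0(D)=H^0(D')=0$. By (c), $H^1(D)$ and $H^1(D')$ are dual spaces of dimension $2$.

Put $r_i=r/p^i$ and define $\cR$-algebras
\[ \cP=\varinjlim_n\prod_{i\geq n}\cR^{[r_{i+1},r_i]},\qquad \cQ=\varinjlim_n\prod_{i\geq n}\cR^{[r_i,r_i]}. \]
The group $\Gamma$ acts on each factor, and $(\varphi u)_{i+1}=\varphi(u_i)$. Since $t$ is a unit of $\cQ$, there are two injective equivariant $\cR$-algebra maps $\rho_0,\rho_1:\cP[1/t]\to\cQ$. Their $i$th components restrict $u_i$ and $u_{i-1}$, respectively, to the circle $v_p(Z)=r_i$. A half-open annulus is quasi-Stein, so the \v{C}ech sequence
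\begin{equation}\label{cech}
0\to\cR\to\cP\xrightarrow{\rho_0-\rho_1}\cQ\to0
\end{equation}
is exact. As $t$ is a unit of $\cQ$, it gives $\cR/t=\cP/t$.

Let
\[ a=\dim H^0(D\otimes\cQ),\qquad b=\dim H^0(D\otimes\cP[1/t]). \]
We have $H^0(D\otimes\cQ)=\varinjlim_i(D^{[r_i,r_i]})^\Gamma$, with injective transition maps $\varphi$. Each term consists of horizontal sections of a connection of rank $2$. Thus $1\leq a\leq2$, and $b\leq a$. Neither $a$ nor $b$ changes when $\varphi$ is multiplied by a scalar $c$, as one sees by multiplying the $i$th component by $c^i$. So $D'$ gives the same two numbers.

We claim that $a=b$. Tensor \eqref{cech} with $D'$, and let $W'\subset H^1(D')$ be the image of the connecting map $\partial$ on $H^0(D'\otimes\cQ)$. Then $\dim W'\geq a-b$. We also have an exact sequence
\[ 0\to D\to t^{-1}D\otimes\cP\to(t^{-1}D/D)\oplus(D\otimes\cQ)\to0, \]
whose last map is given by the polar part and by $\rho_0-\rho_1$. Let $W\subset H^1(D)$ be the image of its connecting map. Since $t^{-1}D$ has Sen weight $0$, its fibre at $Z=\zeta_{p^n}-1$ has a non-zero $\Gamma$-invariant vector for large $n$, by Hilbert's Theorem 90. The images of this vector under the powers of $\varphi$ form a non-zero element of $H^0(t^{-1}D/D)$. Therefore $\dim W\geq a+1-b$.

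A class $c\in W$ vanishes in $H^1(D\otimes\cP[1/t])$, and hence, through $\rho_0$, in $H^1(D\otimes\cQ)$. Let $v\in H^0(D'\otimes\cQ)$. Then $c\cup v\in H^1(\cQ(1))$ is the image of $c$ under $D\to D\otimes\cQ\xrightarrow{v}\cQ(1)$, so it is zero. Thus $c\cup\partial v=\pm\partial(c\cup v)=0$. So $W$ and $W'$ are orthogonal, and $2(a-b)+1\leq2$. This proves the claim.

It follows that $\rho_0$ and $\rho_1$ are both isomorphisms $H^0(D\otimes\cP[1/t])\to H^0(D\otimes\cQ)$. After enlarging $K$, we find $u\neq0$ in the first space and $\alpha\in K^\times$ with $\rho_1u=\alpha\rho_0u$. The sections $\alpha^iu_i$ agree on the overlaps. They glue to a non-zero element of $D[1/t]^\Gamma$, which is a contradiction.
\end{proof}

\section{Differential equations on a circle}\label{s:ode}

Let $\Theta=x\,d/dx$. In this section we will prove the following.

\begin{proposition}\label{ode}
Let $B(\lambda,x)$ be a $2\times2$ matrix of trace $0$, analytic over $K$ for $|\lambda|\leq1$ and $|v_p(x)|_\infty\leq\delta$, where $\delta>0$. Suppose that $B(0,x)$ is a constant nilpotent matrix of norm at most $1$. Then for every $\epsilon\in(0,1)$ there are $\lambda\in\overline{\Q}_p$ with $0<|\lambda|<\epsilon$ and a non-zero solution $y$ of
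\[ \Theta y+B(\lambda,x)y=0, \]
analytic on $|x|=1$, with the following property. There are constant vectors $w_\pm$ and $n\in(p-1)\Z$ with $|n|\leq\epsilon$ such that
\[ \|y-x^{-n}w_+-x^nw_-\|\leq\epsilon\|y\|. \]
\end{proposition}

Here $\|\cdot\|$ is the supremum norm on $|x|=1$, and $|\cdot|_\infty$ is the real absolute value.

A \emph{domain} is an affinoid subdomain of the $\lambda$-disc, defined over $K$, which over $\mathbb{C}_p$ is a finite disjoint union of closed discs. We will use the following consequence of Weierstrass preparation.
\begin{itemize}
\item[(W)] Let $z$ be analytic on a closed disc, with a zero and with supremum norm $\eta>0$. Every $z'$ with $|z'-z|<\eta$ has the same norm and the same number of zeros as $z$. For $\eta'<\eta$ in $p^{\Q}$, the set $\{|z|\leq\eta'\}$ is a finite union of closed discs, on each of which $z$ has a zero and has norm $\eta'$.
\end{itemize}

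For a matrix $F=\sum F_mx^m$ with $F_m$ analytic on a domain $X$, put
\[ \|F\|_{X,H}=\max_m|F_m|_X\,p^{|m|_\infty/H}. \]
This is the supremum norm on $X\times\{|v_p(x)|_\infty\leq1/H\}$, and writing it implies that $F$ is analytic there. We put $B^G=G^{-1}(\Theta G+BG)$, so that $y\mapsto Gy$ takes solutions for $B^G$ to solutions for $B$. Throughout, $H$ is a power of $p$, large enough that $H\geq4p^2$ and $p^{-H'/2}\leq H'^{-56}$ for all $H'\geq H$.

\begin{definition}
Write $B=C+R$, where $C$ is the coefficient of $x^0$. The triple $(X,B,H)$ is \emph{reduced} if
\[ \tr C=0,\qquad |C|_X\leq1,\qquad |\det C|_X\leq H^{-5},\qquad \|R\|_{X,H}\leq H^{-7}. \]
It is \emph{full} if moreover $X\neq\emptyset$ and, on each disc of $X$, the function $\det C$ has a zero and has norm exactly $H^{-5}$.
\end{definition}

\begin{lemma}\label{step}
Let $(X,B,H)$ be reduced. There is a matrix $G$ with $\|G-1\|_{X,H}\leq H^{-1}$ such that $B^G=C^++R^+$, with constant term $C^+$, satisfies
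\[ \tr C^+=0,\qquad |C^+-C|_X\leq H^{-7},\qquad \|R^+\|_{X,2H}\leq p^{-H/2}. \]
If $R$ vanishes at $\lambda$, then $G(\lambda)=1$.
\end{lemma}

\begin{proof}
Call an integer $m$ low if $0<|m|_\infty\leq H^2$. For such $m$ we have $|m|\geq H^{-2}$, and so $|4\det C|<|m|^2$. The operator $c=\operatorname{ad}C$ satisfies $c^3=-4(\det C)c$. Hence
\[ (m+c)^{-1}=\frac{m^2+4\det C-mc+c^2}{m(m^2+4\det C)} \]
has norm at most $H^6$.

Let $R$ be any matrix of norm at most $H^{-7}$, possibly with a constant term. Write $R=R'+R''$, where $R'$ collects the terms of low degree. We can solve $\Theta Y+[C,Y]=-R'$ with $\|Y\|\leq H^6\|R'\|\leq H^{-1}$, all norms being $\|\cdot\|_{X,H}$. Then
\[ (C+R)^{1+Y}=C+(1+Y)^{-1}(R''+RY). \]
The new remainder has norm at most $H^{-7}$, and its part of low degree has norm at most $\|R\|\,\|Y\|\leq H^{-1}\|R'\|$.

Repeat this with $C$ fixed. The product $G$ of the matrices $1+Y$ converges, and $B^G-C$ has norm at most $H^{-7}$ and no terms of low degree. Its non-constant terms have $|m|_\infty>H^2$, which gives the bound on $R^+$. Finally $\tr B^G-\tr B=\Theta\log\det G$ has no constant term. The last assertion is clear from the construction.
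\end{proof}

Put $X^+=\{\lambda\in X:|\det C^+|\leq H^{-35}\}$. Then $(X^+,B^G,H^7)$ is again reduced. Starting from a reduced triple, we thus obtain reduced triples $(X_j,B_j,H_j)$, with constant terms $C_j$ and with $B_{j+1}=B_j^{G_j}$. Let $X_\infty$ be the set of $\overline{\Q}_p$-points of $\bigcap_jX_j$.

\begin{lemma}\label{limit}\leavevmode
\begin{enumerate}[(i)]
\item For $\lambda\in X_\infty$ there are a constant vector $w\neq0$ and a solution $y$ of $\Theta y+B(\lambda,x)y=0$ on $|x|=1$ with $\|y-w\|\leq H^{-1}|w|$.
\item If $(X,B,H)$ is full, then $X_\infty\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $\lambda$, the product $G_\infty=G_0G_1\cdots$ converges on $|x|=1$. The matrix $B^{G_\infty}=\lim C_j(\lambda)$ is constant and has determinant $0$. Take $w$ in its kernel and $y=G_\infty w$.

(ii) We have $|\det C^+-\det C|\leq H^{-7}<H^{-5}$. By (W), all the triples $(X_j,B_j,H_j)$ are full, and the number $d$ of zeros of $\det C_j$ on $X_j$ does not depend on $j$. Everything is defined over $K$, so these zeros have degree at most $d$ over $K$. They therefore all lie in one finite extension $K'$ of $K$. The sets $X_j(K')$ are compact, non-empty and decreasing, so they have a common point.
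\end{proof}

\begin{proof}[Proof of Proposition \ref{ode}]
Choose $H_0\geq\max(\delta^{-1},\epsilon^{-1})$. Then choose a disc $X_0$ around $0$, of radius less than $\epsilon$, such that $(X_0,B,H_0)$ is reduced. By the last assertion of Lemma \ref{step}, $B_j(0,x)=B(0,x)$ for all $j$. So $0\in X_j$ and $\det C_j(0)=0$. If $X_j=X_0$ for all $j$, then Lemma \ref{limit}(i) applies to any $\lambda\neq0$ in $X_0(\overline{\Q}_p)$, and we are done with $n=0$.

Otherwise let $j$ be minimal with $X_j\neq X_0$. Let $X$ be the disc of $X_j$ containing $0$, and put $H=H_j$. By (W), the triple $(X,B_j,H)$ is full. Apply Lemma \ref{step} to it. Altogether we obtain a matrix $G$ with $\|G-1\|_{X,H}\leq H_0^{-1}$ such that $B^G=C+R$ on $X$, where
\[ \det C(0)=0,\qquad |\det C|_X=H^{-5},\qquad \|R\|_{X,2H}\leq p^{-H/2}. \]

We now move to parameters at which the eigenvalues of $C$ are close to $\pm n$, where $n=(p-1)H^3$. Let
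\[ X'=\{\lambda\in X:|\det C+n^2|\leq H^{-7}\}. \]
Since $|n^2|=H^{-6}$, we have $0\notin X'$. By (W), $X'$ is a non-empty domain, and on each of its discs $\det C+n^2$ has a zero and has norm $H^{-7}$. The binomial series defines $\nu=n(-\det C/n^2)^{1/2}$ on $X'$, with $C^2=\nu^2$ and $|\nu+n|=|2n|$. As $(\nu-n)(\nu+n)=-\det C-n^2$, the function $\nu-n$ has a zero and has norm $|2|^{-1}H^{-4}$ on each disc of $X'$.

The projectors $\Pi_\pm=\frac12(1\pm C/\nu)$ have norm at most $2H^3$. Put $S=x^{-n}\Pi_++x^n\Pi_-$. Then $\|S^{\pm1}\|_{X',H^7}\leq2pH^3$, and
\[ (C+R)^S=(1-n/\nu)C+S^{-1}RS,\qquad \|S^{-1}RS\|_{X',H^7}\leq4p^2H^6p^{-H/2}\leq H^{-49}. \]
The constant term $\widetilde C$ of this matrix has trace $0$, has norm at most $1$, and satisfies $|\det\widetilde C+(\nu-n)^2|\leq H^{-49}$. Let $X''=\{\lambda\in X':|\det\widetilde C|\leq H^{-35}\}$. By (W), the triple $(X'',(C+R)^S,H^7)$ is full.

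Lemma \ref{limit} now gives $\lambda\in X''(\overline{\Q}_p)$, a vector $w\neq0$ and a solution $\tilde y$ for $(C+R)^S$ with $\|\tilde y-w\|\leq H^{-7}|w|$. Then $y=GS\tilde y$ is a solution for $B$. Put $w_\pm=\Pi_\pm w$. Since $\|Sw\|=\max|w_\pm|\geq|w|$, we get $\|y-Sw\|\leq H_0^{-1}\|Sw\|$, which is the required estimate.
\end{proof}

\section{Limits of eigenforms of integer weight}\label{s:general}

\begin{theorem}\label{local}
Let $p$ be any prime and let $V$ be a continuous representation of $G_{\Q_p}$, free of rank $2$ over $K\langle\lambda\rangle$. Suppose that $\det V$ is a power of $\chi$ times an unramified character, and that all fibres $V_\lambda$ have integer Sen weights. If $\Dcris(V_0)\neq0$, then there are non-zero $\lambda_i\in\overline{\Q}_p$ tending to $0$ with $\Dcris(V_{\lambda_i})\neq0$.
\end{theorem}

\begin{proof}
Let $D=\Drig(V)$. For $r_0$ small enough, $(\det D)[1/t]$ has a $\Gamma$-invariant generator $\omega$ and $D_0[1/t]$ has a $\Gamma$-invariant section $e_1\neq0$, both defined over $(0,r_0]$. Fix a regular $r$ and a compact interval $J$ around $r$ over which $t$ has no zero. Put $x=Z/\varpi$, where $\varpi\in K$ has valuation $r$. Then $Z\,t^{-1}(1+Z)^{-1}\nabla$ is a connection on $D^J$ above $\Theta$, which we also call $\Theta$.

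The section $e_1$ is horizontal, so it has no zero over $J$. Complete it to a basis of $D_0^J$ with $e_1\wedge e_2=\omega$. In this basis $\Gamma$ acts by upper unipotent matrices, and $\Theta e_2=(\sum\beta_mx^m)e_1$. Shrink $J$ and subtract $(\sum_{m\neq0}\beta_mx^m/m)e_1$ from $e_2$. Then $\Theta e_2=\beta_0e_1$. Fix a finite set $\Sigma$ of topological generators of $\Gamma$. After multiplying $e_2$ and $\omega$ by a large power of $p$, we have $|\beta_0|\leq1$, and each $\gamma\in\Sigma$ has a matrix within $|p^3|$ of the identity.

Lift $e_1,e_2$ to $D^J$. After shrinking the $\lambda$-disc and multiplying $e_2$ by a unit, they form a basis with $e_1\wedge e_2=\omega$, and the estimate for $\gamma\in\Sigma$ holds on the whole disc. The matrix $B$ of $\Theta$ in this basis satisfies the hypotheses of Proposition \ref{ode}.

Take $\lambda$, $y$ and $n$ from that proposition, and let $v\in D_\lambda^{[r,r]}$ be the section with coordinates $y$. We have $\gamma(x)/x\in\Z_p[[Z]]^\times$. So for small $\epsilon$, the function $(\gamma(x)/x)^n$ is within $|p^3|$ of $1$ on the circle, and hence
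\begin{equation}\label{almost}
\|\gamma v-v\|\leq|p^3|\,\|v\|
\end{equation}
for $\gamma\in\Sigma$. The elements of $\Sigma$ act by isometries, so all of $\Gamma$ acts by isometries and satisfies \eqref{almost}.

Since $\nabla v=0$, the orbit of $v$ spans a space of dimension at most $2$, on which $\Gamma$ acts through characters $\eta_1,\eta_2$ of finite order (possibly equal). Suppose that both are non-trivial. A group is not the union of two proper subgroups, so there is a $\gamma$ with $\zeta_i=\eta_i(\gamma)\neq1$ for $i=1,2$. From $(\gamma-\zeta_1)(\gamma-\zeta_2)v=0$ and \eqref{almost} we get $|(1-\zeta_1)(1-\zeta_2)|\leq|p^3|$. This is impossible, as $|1-\zeta|\geq|p|$ for every root of unity $\zeta\neq1$.

Thus $(D_\lambda^{[r,r]})^\Gamma\neq0$, and $\Dcris(V_\lambda)\neq0$ by Proposition \ref{criterion}. Now let $\epsilon\to0$.
\end{proof}

For the global statement we will use the following results.
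\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If $g$ is an overconvergent eigenform of finite slope, then $\rho_g$ has a Sen weight $0$ and $\Dcris(\rho_g^\vee)\neq0$ (\cite{Ki03}, Theorem 6.3). The weight of $g$ is $k\in\Z$ exactly when $\chi^{1-k}\det\rho_g$ is unramified at $p$.
\item For $k\geq2$, the operator $\theta^{k-1}$, where $\theta=q\,d/dq$, maps overconvergent forms of weight $2-k$ to those of weight $k$, with finite-dimensional cokernel (\cite{Co96}).
\item Every irreducible component of the big $p$-adic Hecke algebra of tame level $N$, away from $Np$, has Krull dimension at least $4$ (\cite{GM98}; \cite{Em11b}, Corollary 2.28).
\item Let $\rho$ be a continuous odd two-dimensional $p$-adic representation of $G_\Q$, unramified almost everywhere and trianguline at $p$, such that $\bar\rho$ satisfies (H). Then $\rho$ is a twist of $\rho_g$ for an overconvergent eigenform $g$ of finite slope (\cite{Em11a}, Theorem 1.2.4). If $g$ is an overconvergent eigenform of finite slope and $\bar\rho_g$ satisfies (H), then $\rho_g$ also comes from such an eigenform whose tame level is the prime-to-$p$ conductor of $\rho_g$ (\cite{Ha17}, Proposition 6.3.1).
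\end{enumerate}
The next theorem is the only result of this paper that depends on Emerton's manuscript \cite{Em11a}.

\begin{theorem}\label{global}
Let $f$ be an overconvergent eigenform of finite slope, tame level $N$ and weight $k\in\Z$, such that $\bar\rho_f$ satisfies {\rm(H)}. Then there are overconvergent eigenforms $f_i$ of finite slope, weight $k$ and tame level dividing $N$, with pairwise distinct Galois representations, such that $\sup_{\ell\nmid Np}|a_\ell(f_i)-a_\ell(f)|\to0$.
\end{theorem}

\begin{proof}
Assume first that $k\geq1$. Let $\mathcal{X}$ be the rigid generic fibre of the localisation at $\bar\rho_f$ of the Hecke algebra in (f). Since $\bar\rho_f$ is absolutely irreducible, $\mathcal{X}$ carries a family of Galois representations. Their prime-to-$p$ conductors divide $N$, because classical points are Zariski dense in the Hecke algebra and the conductor can only drop under specialisation.

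The two coefficients of the Sen polynomial are analytic on $\mathcal{X}$ (\cite{Se88}). By (f), the locus where the Sen weights are $0$ and $k-1$ has dimension at least $1$ at $\rho_f$. Normalising a curve in this locus through $\rho_f$, we get a non-constant family $\rho_\lambda$ over a closed unit disc, with $\rho_0=\rho_f$. On inertia at $p$, the character $\chi^{1-k}\det\rho_\lambda$ has finite order for every $\lambda$. It is therefore constant in $\lambda$, and so trivial.

By (d), Theorem \ref{local} applies to $\rho_\lambda^\vee|_{G_{\Q_p}}$. It gives $\lambda_i\to0$ such that $\rho_i=\rho_{\lambda_i}$ has $\Dcris(\rho_i^\vee)\neq0$. Passing to a subsequence, we may assume that the $\rho_i$ are distinct. The traces of the family are bounded by $1$, so $|\tr\rho_i-\tr\rho_f|\leq|\lambda_i|$ on all of $G_\Q$.

A Frobenius eigenvector in $\Dcris(\rho_i^\vee)$ shows that $\rho_i$ is trianguline. As the determinant is crystalline, it also shows that $\Drig(\rho_i^\vee)[1/t]$ is, as a module with $\Gamma$-action, an extension of $\cR[1/t]$ by $\cR[1/t]$. By (g), $\rho_i=\rho_g\otimes\eta$ for some $g$ of finite slope. Twisting $g$ by a Dirichlet character of conductor prime to $p$, we may assume that $\eta$ is unramified outside $p$. By (d), $\Dcris(\rho_i^\vee\otimes\eta)\neq0$. In view of the extension above, this forces $\Dcris(\eta)\neq0$. Hence $\eta=\chi^j$ with $j\in\Z$.

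Since $\rho_g$ has a Sen weight $0$, we have $j=0$ or $j=k-1$. In the first case $g$ has weight $k$. In the second it has weight $2-k$, and we replace it by $\theta^{k-1}g$. Either way, $\rho_i$ comes from an eigenform $f_i$ of weight $k$ and finite slope. By (g), we may take its level to divide $N$.

If $k\leq0$, apply this to $\theta^{1-k}f$, which has weight $2-k$. The resulting forms have distinct systems of eigenvalues, so by (e) all but finitely many are of the form $\theta^{1-k}f_i$. The kernel of $\theta^{1-k}$ is zero if $k<0$. If $k=0$ it consists of the constants, and we choose $a_0(f_i)=0$. Then the $f_i$ are eigenforms with the required properties.
\end{proof}

\section{The $2$-adic operator $U$ in level $1$ and weight $0$}\label{s:U}

From now on $p=2$ and $v=v_2$. Put
\[ h=\Delta(2z)/\Delta(z)=q+24q^2+300q^3+\cdots,\qquad x=2^6h. \]
The $\frac12$-overconvergent cusp forms of level $1$ and weight $0$ form the space $x\Q_2\langle x\rangle$, and the Atkin--Lehner involution of $X_0(2)$ sends $x$ to $1/x$ (\cite{BuC05}). The $j$th column of the matrix of an operator is the image of $x^j$.

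Write $(a)_m=a(a+1)\cdots(a+m-1)$. Buzzard and Calegari (\cite{BuC05}, \S2) prove that $U=\sA\sD\sB$, where $\sA$ is lower unipotent, $\sB$ is upper unipotent, $\sD=\operatorname{diag}(d_j)$, and for $j,m\geq1$
\[ \sA_{j+m,j}=\frac{2^{2m}\,(j+1)_m^2\,(j-m+1)_m\,(3j)_m}{(2j+1)_{2m}\,(2j+1)_m\,m!},\qquad \sB_{j,j+m}=\frac{j+m}{j}\,\sA_{j+m,j}, \]
\[ d_j=\frac{2^{4j+1}(3j)!^2j!^2}{3\,(2j)!^4}. \]
The slope of $\phi_n$ is $v(d_n)$.

Let $\cA$ be the ring of functions $c:\Z_2\to\Z_2$ such that $c(2\sigma)$ and $c(2\sigma+1)$ lie in $\Z_2\langle\sigma\rangle$. It is $2$-adically complete and stable under $s\mapsto\pm s+m$ for $m\in\Z$. If $m$ is odd, then $2s+m$ is a unit of $\cA$. We will also use the following observation.
\begin{itemize}
\item[(P)] If the integers $a_1,\dots,a_m$ are odd and the integers $b_1,\dots,b_m$ alternate in parity, then $\prod_i(a_is+b_i)\in2^{\lfloor m/2\rfloor}\cA$.
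\end{itemize}

Let $\cM$ be the ring of $\Z\times\Z$ matrices $M$ with $M_{n+m,n}=c_m(n)$, where $c_m\in\cA$ and $c_m\to0$ in $\cA$ as $m\to\pm\infty$. It acts on $\Z_2\langle x,x^{-1}\rangle$. Let $M_{>0}$ be the part of $M$ with both indices positive.

Let $\cT$ be the set of matrices $M_{>0}+M'$, where $M\in\cM$ and $M'$ has entries $M'_{ij}\in\Z_2$ tending to $0$ as $i+j\to\infty$. Large integers are dense in $\Z_2$, so $M$ is determined by the sum. We call it the \emph{symbol}. For $M_1,M_2\in\cM$, the entries of $(M_1M_2)_{>0}-(M_1)_{>0}(M_2)_{>0}$ tend to $0$. Hence $\cT$ is a ring and the symbol is a ring homomorphism. The symbol of a triangular matrix is triangular of the same kind.

\begin{lemma}\label{lu}
Let $\mathcal{B}$ be $\cM$ or $\cT$. Every $Q\in1+2\mathcal{B}$ is uniquely a product $Q_-Q_+$ with $Q_\pm\in1+2\mathcal{B}$, $Q_-$ lower unipotent and $Q_+$ upper triangular. If $Q\equiv Q'\pmod{2^e\mathcal{B}}$, then $Q_-\equiv Q'_-\pmod{2^e\mathcal{B}}$.
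\end{lemma}

\begin{proof}
The ring $\mathcal{B}$ is $2$-adically complete, and it is the direct sum of its strictly lower and its upper triangular parts. Suppose that $Q-Q_-Q_+\in2^e\mathcal{B}$. Adding the two parts of this difference to $Q_-$ and $Q_+$ gives a factorisation modulo $2^{e+1}$. This proves existence. The other assertions follow from $Q'^{-1}_-Q_-\equiv Q'_+Q_+^{-1}$, since the left side is lower unipotent and the right side is upper triangular.
\end{proof}

\begin{proposition}\label{triangular}
There is a lower unipotent $P\in1+2\cT$ such that $P^{-1}T_\ell P$ is upper triangular for every odd prime $\ell$. A scalar multiple of $\phi_n$ lies in $x^n+2\Z_2\langle x\rangle$.
\end{proposition}

The second assertion is due to Loeffler (\cite{Lo07}). It comes out of the same argument.

\begin{proof}
Let $e=\lfloor m/2\rfloor$. Cancelling the even factors of the denominator gives
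\[ \sA_{j+m,j}=u_m(j)\,\frac{2^{m-e}}{m!}\,(j+e+1)_{m-e}\,(j-m+1)_m\,(3j)_m,\qquad u_m\in\cA^\times. \]
Apply (P) to the last two factors. Since $v(m!)\leq m-1$, this function of $j$ lies in $2^{e+1}\cA$. To obtain $\sB_{j,j+m}$, we replace $(3j)_m$ by $3(3j+1)_{m-1}(j+m)$, and (P) applies again. So $\sA,\sB\in1+2\cT$. Moreover
\[ \frac{d_{j+1}}{d_j}=\frac{9(3j+1)^2(3j+2)^2}{(2j+1)^4}\in4\cA. \]
Hence $Y\mapsto\sD Y\sD^{-1}$ maps strictly lower triangular elements of $\cT$ into $4\cT$.

By Lemma \ref{lu}, the map $L\mapsto(\sB\sA\,\sD L\sD^{-1})_-$ is a contraction of the set of lower unipotent elements of $1+2\cT$. Its fixed point satisfies $\sB\sA\,\sD L\sD^{-1}=LR$, with $R\in1+2\cT$ upper triangular. Put $P=\sA\,\sD L\sD^{-1}$. Then $UP=\sA\sD LR=P\,\sD R$.

The matrix $\sD R$ is upper triangular, and its diagonal entries $\mu_n=d_nR_{nn}$ have strictly increasing valuations. It has an eigenvector $y^{(n)}=\sum_{i\leq n}y_ix^i$ with eigenvalue $\mu_n$ and $y_n=1$, determined by
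\[ (\mu_n/d_i-R_{ii})\,y_i=\sum_{i<j\leq n}R_{ij}y_j\qquad(i<n). \]
The factor on the left is a unit, so $y_i\in2\Z_2$ for $i<n$. By Theorem \ref{bc}, $Py^{(n)}$ is a multiple of $\phi_n$, which gives the second assertion. The vectors $y^{(1)},\dots,y^{(n)}$ are eigenvectors of $P^{-1}T_\ell P$, and they span the same space as $x,\dots,x^n$. This gives the first.
\end{proof}

\section{Interpolation of the $2$-adic eigenforms}\label{s:interpolation}

\begin{theorem}\label{interpolation}
There are series $\Phi_s\in\Z_2[[q]]$, for $s\in\Z_2$, whose coefficients are even elements of $\cA$, such that $\Phi_0=\mathbf{E}$, $\Phi_n=\phi_n^{[2]}$ for all $n\geq1$, and
\[ v(\Phi_s-\Phi_{s'})=7+v(s^2-s'^2)\qquad\text{for all }s,s'\in\Z_2. \]
\end{theorem}

For an odd prime $\ell$, the operator $T_\ell$ acts on the ring $\Q[x,x^{-1}]$ of functions on $Y_0(2)$, and it preserves $x\Q[x]$. Let $M_\ell$ be the $\Z\times\Z$ matrix of $\ell T_\ell$. We will need the following congruences.

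\begin{proposition}\label{congruences}
The matrices $M_3$ and $M_5$ lie in $\cM$ and are diagonal modulo $2^9\cM$. The diagonal of $M_3$ lies in $4+896s^2+2^{10}\cA$, and that of $M_5$ lies in $6+2^9\cA$.
\end{proposition}

\begin{proof}
This is proved in Section \ref{s:computation}.
\end{proof}

\begin{proposition}\label{eigenvalues}
There are even functions
\[ \Lambda_3\in4+896s^2+2^{10}\cA,\qquad\Lambda_5\in6+2^9\cA \]
such that $\Lambda_\ell(0)=\ell+1$ and $\Lambda_\ell(n)=\ell\,a_\ell(\phi_n)$ for $\ell=3,5$ and all $n\geq1$.
\end{proposition}

\begin{proof}
Write $M=M_\ell$, and let $\overline P\in1+2\cM$ be the symbol of the matrix $P$ of Proposition \ref{triangular}. The operator $\ell T_\ell$ on cusp forms has symbol $M$. So $M'=\overline P^{-1}M\overline P$ is upper triangular. Let $\Lambda_\ell\in\cA$ be its diagonal.

Write $M=M^{(0)}+2^9M^{(1)}$, where $M^{(0)}$ is the diagonal part. Conjugation by the lower unipotent matrix $\overline P$ does not change the diagonal of $M^{(0)}$, and it changes $M^{(1)}$ by an element of $2\cM$. So $\Lambda_\ell$ is congruent to the diagonal of $M$ modulo $2^{10}\cA$.

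For $Y\in\cM$ put $Y^\flat_{ij}=Y_{-i,-j}$. This defines an automorphism of $\cM$. We have $M^\flat=M$, because $T_\ell$ commutes with the Atkin--Lehner involution. Hence $Q=(\overline P^\flat)^{-1}\overline P$ satisfies $M'^\flat Q=QM'$, that is,
\[ Q_-^{-1}M'^\flat Q_-=Q_+M'Q_+^{-1}. \]
The left side is lower triangular with diagonal $\Lambda_\ell(-s)$. The right side is upper triangular with diagonal $\Lambda_\ell(s)$. Therefore $\Lambda_\ell$ is even, and $\Psi=\overline PQ_+^{-1}\in1+2\cM$ satisfies $\Psi^{-1}M\Psi=\operatorname{diag}(\Lambda_\ell(n))$.

Let $F\in x^n+2\Z_2\langle x,x^{-1}\rangle$ be an eigenvector of $M$. The $n$th coordinate of $\Psi^{-1}F$ is a unit, so the eigenvalue is $\Lambda_\ell(n)$. We apply this to $F=1$ and to the multiple of $\phi_n$ given by Proposition \ref{triangular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}]
We first note that every even $c\in\cA$ satisfies
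\begin{equation}\label{even}
v(c(s)-c(s'))\geq v(s^2-s'^2)-2.
\end{equation}
This is trivial if $s$ and $s'$ have different parities. For even arguments it holds because $c(2\sigma)\in\Z_2\langle\sigma^2\rangle$. For odd arguments, $c(2\sigma+1)$ is invariant under $\sigma\mapsto-1-\sigma$. It therefore lies in $\Z_2\langle\sigma^2+\sigma\rangle$, and $(2\sigma+1)^2=1+4(\sigma^2+\sigma)$. Since $896=2^7\cdot7$, Proposition \ref{eigenvalues} and \eqref{even} give
\begin{equation}\label{depth}
v(\Lambda_3(s)-\Lambda_3(s'))=7+v(s^2-s'^2)\leq v(\Lambda_5(s)-\Lambda_5(s')).
\end{equation}

The Hecke algebra of Katz's cuspidal $2$-adic modular forms of level $1$ is a complete local ring. Rustom showed that it is topologically generated over $\Z_2$ by the elements $U$, $T_3$, $T_5$ and $[5]-1$ of its maximal ideal, where $[5]$ acts in weight $k$ by $5^k$ (\cite{Ru17}, Theorem 7.2(i); the role of $T_3$ and $T_5$ modulo $2$ goes back to Nicolas and Serre, \cite{NS12}). The series $\mathbf{E}$ and $\phi_n^{[2]}$ are eigenforms in this space, and they are killed by $U$ and by $[5]-1$. So for each odd $m$ there is an $F_m\in\Z_2[[X,Y]]$ with
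\[ a_m(\phi)=F_m(a_3(\phi),a_5(\phi))\qquad\text{for }\phi=\mathbf{E},\ \phi_1^{[2]},\ \phi_2^{[2]},\dots \]
We take $F_3=X$, and we define
\[ \Phi_s=\sum_{m\text{ odd}}F_m\bigl(\Lambda_3(s)/3,\ \Lambda_5(s)/5\bigr)\,q^m. \]
As $\Lambda_3,\Lambda_5\in2\cA$, the coefficients are even elements of $\cA$. Proposition \ref{eigenvalues} identifies $\Phi_n$ for $n\geq0$. By \eqref{depth}, every coefficient of $\Phi_s-\Phi_{s'}$ has valuation at least $7+v(s^2-s'^2)$, and equality holds for the coefficient of $q^3$.
\end{proof}

\begin{corollary}\label{limits}\leavevmode
\begin{enumerate}[(i)]
\item For $j\geq2$ we have $v(\phi_{2^j}-\mathbf{E})=2j+7$.
\item If $n_i\to\infty$, then $\phi_{n_i}$ converges if and only if $n_i^2$ converges in $\Z_2$. The limit points of $(\phi_n)$ are the $\Phi_s$, and $\Phi_s=\Phi_{s'}$ only if $s'=\pm s$.
\item The sequence $(\phi_n^{[2]})$ is equidistributed for the image of the Haar measure of $\Z_2$ under $s\mapsto\Phi_s$.
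\end{enumerate}
\end{corollary}

\begin{proof}
We have $a_{2m}(\phi_n)=a_2(\phi_n)a_m(\phi_n)$. So $v(\phi_n-\phi_n^{[2]})$ is the slope of $\phi_n$, which tends to infinity. For $n=2^j$ it equals $2^{j+2}-1$, and this exceeds $2j+7$ when $j\geq2$. Now (i) and (ii) follow from Theorem \ref{interpolation} and the compactness of $\Z_2$. Part (iii) holds because the positive integers are equidistributed in $\Z_2$.
\end{proof}

\section{The congruences for $T_3$ and $T_5$}\label{s:computation}

It remains to prove Proposition \ref{congruences}. We will show that, to the required precision, every column of $M_\ell$ is determined by the columns $-2\leq n\leq2$.

Let $y_0,\dots,y_\ell$ be the conjugates of $y=x(\ell z)/x(z)$ over $\Q(x)$. Then
\[ \ell T_\ell\,x^n=x^n\pi_n,\qquad\pi_n=\sum_iy_i^n\in\Q[x,x^{-1}], \]
and $\pi_{-n}(x)=\pi_n(1/x)$ by the Atkin--Lehner symmetry. Put $\kappa=y+y^{-1}-2$. Let $v$ also denote any extension to $\overline{\Q(x)}$ of the $2$-adic Gauss valuation in $x$.

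\begin{lemma}\label{schlafli}
We have $v(\kappa)\geq5$ if $\ell=3$, and $v(\kappa)\geq6$ if $\ell=5$. In both cases $v(y-1)=v(\kappa)/2$.
\end{lemma}

\begin{proof}
Let $\mathfrak{f}$ be Weber's function, and put $\tau=2z-1$, $u=\mathfrak{f}(\tau)$ and $w=\mathfrak{f}(\ell\tau)$. The product expansions give $u^{24}=-2^6/x(z)$ and $w^{24}=-2^6/x(\ell z)$. So $v(u)=1/4$ and $y=(u/w)^{24}$. Schl\"afli's modular equations (\cite{We08}, \S73) are
\[ (u/w)^6+(w/u)^6=(uw)^3-8(uw)^{-3}\qquad(\ell=3), \]
\[ (u/w)^3+(w/u)^3=(uw)^2-4(uw)^{-2}\qquad(\ell=5). \]
If $v(w)\neq1/4$, the left side has smaller valuation than the right side. So $v(w)=1/4$. The common value $\xi$ of the two sides then has $v(\xi)\geq3/2$ for $\ell=3$, and $v(\xi)\geq1$ for $\ell=5$. In these two cases we have, respectively,
\[ \kappa=\xi^2(\xi^2-4),\qquad\kappa=\xi^2(\xi^2-4)(\xi^2-2)^2. \]
This gives the bounds. Finally $y$ is a unit and $(y-1)^2=y\kappa$.
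\end{proof}

\begin{proof}[Proof of Proposition \ref{congruences}]
Gauss's interpolation formula gives, for every $n\in\Z$, the finite expansion
\[ y^n=\sum_{j\geq0}\left(\binom{n+j-1}{2j}\kappa^j+\binom{n+j}{2j+1}(y-1)\kappa^j\right). \]
We have $v((2j)!)=v((2j+1)!)=j+v(j!)$. So by (P), both binomial coefficients lie in $2^{-v(j!)}\cA$ as functions of $n$. Take the trace to $\Q(x)$. The traces of $\kappa^j$ and $(y-1)\kappa^j$ are Laurent polynomials, and Lemma \ref{schlafli} bounds their coefficients. The resulting series for $M_\ell$ therefore converges in $\cM$.

Let $\ell=5$. All terms from $(y-1)\kappa$ onwards lie in $2^9\cM$. The remaining ones are
\[ 6+n(\pi_1-6)+\binom n2(\pi_1+\pi_{-1}-12). \]
Comparing $q$-expansions gives
\[ 5T_5h^{-1}=h^{-5}+120h^{-4}+4380h^{-3}+49120h^{-2}+90630h^{-1}. \]
Here $h^{-1}=2^6/x$, $49120=2^5\cdot1535$ and $90630=6+2^9\cdot177$. Hence $\pi_{\pm1}\equiv6\pmod{2^9}$, and $M_5\in6+2^9\cM$.

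Let $\ell=3$. All terms from $(y-1)\kappa^2$ onwards lie in $2^{10}\cM$. The remaining ones are
\begin{equation}\label{five}
4+n\tr(y-1)+\binom n2\tr\kappa+\binom{n+1}3\tr\bigl((y-1)\kappa\bigr)+\binom{n+1}4\tr\kappa^2.
\end{equation}
The last binomial coefficient lies in $\frac12\cA$ and the others lie in $\cA$. Comparing $q$-expansions gives
\[ \pi_1=900+4608x+4096x^2,\qquad\pi_2=\pi_1^2+9216(x+x^{-1})-56844. \]
So the non-constant coefficients of $\pi_{\pm1}$ are divisible by $2^9$, those of $\pi_{\pm2}$ are divisible by $2^{10}$, and $\pi_{\pm2}$ has constant term $753156$. We obtain the following table.
\[
\begin{array}{|l|c|c|}\hline
\text{trace}&\text{constant term}&\text{other terms divisible by}\\\hline
\tr(y-1)=\pi_1-4&896&2^9\\
\tr\kappa=\pi_1+\pi_{-1}-8&1792&2^9\\
\tr((y-1)\kappa)=\pi_2-3\pi_1-\pi_{-1}+12&2^{12}\cdot183&2^9\\
\tr\kappa^2=\pi_2+\pi_{-2}-4\pi_1-4\pi_{-1}+24&2^{13}\cdot183&2^{10}\\\hline
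\end{array}
\]
Substituting in \eqref{five}, we see that $M_3$ is diagonal modulo $2^9\cM$. Its diagonal is congruent modulo $2^{10}\cA$ to $4+896n+1792\binom n2=4+896n^2$.
\end{proof}

\end{document}
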